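\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\setlist[enumerate]{label=$(\roman*)$}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\mantle}{\mathbb M}
\newcommand{\kapman}{\mathbb M_\kappa}
\newcommand{\Pow}{\mathcal P}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\ZF}{\mathrm{ZF}}
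\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\hgt}{\operatorname{ht}}

\title{The Axiom of Choice in the $\kappa$-Mantle\\ Short of Measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lietz has asked whether the $\kappa$-mantle must satisfy the axiom of choice when $\kappa$ is weakly compact. We show that it need not. Choice can even fail in the $\kappa$-mantle of a model which has the same $V_{\kappa+1}$ as a model in which $\kappa$ is measurable. By a theorem of Schindler, this is impossible for $V_{\kappa+2}$. We also show that for every uncountable cardinal $\kappa$ of $L$, choice fails in the $\kappa$-mantle of some cofinality preserving extension of $L$.
\end{abstract}

\section{Introduction}

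A \emph{ground} is an inner model of $\ZFC$ of which $V$ is a set-generic extension. The grounds are uniformly definable by work of Laver, Woodin and Hamkins, see \cite{laver,fhr}, so we can form their intersection, the \emph{mantle} $\mantle$.

\begin{fact}[Usuba, \cite{usuddg}]\label{ddg}
Any set-indexed family of grounds has a ground below all of its members, and $\mantle\models\ZFC$.
\end{fact}

This paper is about what happens to the axiom of choice if the size of the forcings is bounded.

\begin{defn}
Let $\kappa$ be an uncountable cardinal. A \emph{$\kappa$-ground} is a ground $W$ such that $V$ is generic over $W$ for a forcing of size ${<}\kappa$. The \emph{$\kappa$-mantle} $\kapman$ is the intersection of the $\kappa$-grounds.
\end{defn}

\begin{fact}[Usuba, \cite{usuext}]\label{zffact}
$\kapman\models\ZF$ for strong limit $\kappa$, and $\kapman=\mantle$ for extendible $\kappa$.
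\end{fact}

Smaller large cardinals still yield some choice. Let \emph{$(\lambda,X)$-choice} be the statement that every $\lambda$-sequence of nonempty elements of $X$ has a choice function.

\begin{fact}[Schindler, see \cite{schl}]\label{measfact}
$\kapman\models\ZFC$ for measurable $\kappa$.
\end{fact}

\begin{fact}[Schlutzenberg, \cite{schl}]\label{wcfact}
$\kapman\models\kappa\text{-}\mathrm{DC}$ for weakly compact $\kappa$. In particular, $\kapman$ then satisfies $(\kappa,X)$-choice for all $X$.
\end{fact}

Usuba asked whether $\kapman\models\ZFC$ for all $\kappa$. The first counterexamples are due to Lietz.

\begin{fact}[Lietz, \cite{lietz}]\label{lietzfact}
\leavevmode
\begin{enumerate}
\item Relative to a Mahlo cardinal, it is consistent that $\kappa$ is Mahlo and $(\kappa,H_{\kappa^+})$-choice fails in $\kapman$.
\item Relative to a Mahlo cardinal, it is consistent that choice fails in $\mantle_{\omega_1}$.
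\item Assume $\GCH$ and the Ground Axiom, which says that $V$ is the only ground. If $\kappa$ is the successor of a regular uncountable cardinal, then choice fails in the $\kappa$-mantle of a cardinal preserving extension.
\end{enumerate}
\end{fact}

Lietz singled out the problem of how far up the large cardinal hierarchy such a failure can occur, and proposed the following test case.

\begin{que}[Lietz, \cite{lietz}]\label{mainque}
Does the weak compactness of $\kappa$ imply $\kapman\models\ZFC$?
\end{que}

We will show that it does not, and that the same goes for every property of $V_{\kappa+1}$ which follows from the measurability of $\kappa$.

\section{Overview}

In Section \ref{wcsection}, we answer Question \ref{mainque} from the optimal large cardinal hypothesis. The model also shows that $\kappa$ cannot be increased to $\kappa^+$ in the conclusion of Fact \ref{wcfact}.

\begin{thm}\label{wcthm}
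Assume $\GCH$ and let $\kappa$ be weakly compact. Then there is a generic extension in which $\kappa$ is weakly compact and
$$\kapman\models\text{``$(\kappa^+,H_{\kappa^+})$-choice fails''}.$$
\end{thm}

The same proof gives much more when we start from a measurable cardinal.

\begin{thm}\label{measthm}
Assume $\GCH$ and let $\kappa$ be measurable. Then, inside some generic extension, there are two generic extensions $N_0,N_1$ of $V$ such that
\begin{enumerate}
\item $V_{\kappa+1}^{N_0}=V_{\kappa+1}^{N_1}$,
\item $\kappa$ is measurable in $N_1$ and
\item $(\kappa^+,H_{\kappa^+})$-choice fails in $\kapman^{N_0}$.
\end{enumerate}
\end{thm}

By Fact \ref{measfact}, $V_{\kappa+1}$ cannot be replaced by $V_{\kappa+2}$ here. Since $N_0$ and $N_1$ have the same $L(V_{\kappa+1})$, we obtain:

\begin{cor}
Suppose $\ZFC$ proves that $L(V_{\kappa+1})\models\varphi(\kappa)$ for all measurable $\kappa$. Relative to a measurable cardinal, it is consistent that $L(V_{\kappa+1})\models\varphi(\kappa)$ and $\kapman\models\ZF+\neg\mathrm{AC}$. For example, choice can fail in $\kapman$ while $\kappa$ is at once Ramsey, completely ineffable and $\Pi^1_n$-indescribable for all $n$.
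\end{cor}

In Sections \ref{inaccsection}, \ref{singsection} and \ref{succsection}, we remove the restriction on $\kappa$ from Fact \ref{lietzfact}$(iii)$.

\begin{thm}\label{allthm}
Assume $\GCH$ and the Ground Axiom, for example $V=L$. Let $\kappa$ be any uncountable cardinal. Then there is a cofinality preserving generic extension in which $\kapman$ contains no wellorder of $\Pow(\kappa)\cap\kapman$.
\end{thm}

This covers singular cardinals, their successors, and inaccessibles which are not Mahlo. It also eliminates the Mahlo cardinal from Fact \ref{lietzfact}$(ii)$.

In all cases choice fails because of a sequence of classes of eventual coincidence, which Lietz calls a fuzzy sequence. For inaccessible $\kappa$ we add it, as he does, by a bounded support product of Cohen forcings, but we space the factors out and use a longer sequence of the kind studied by Shani \cite{shani}. The main difficulty is to preserve large cardinal properties. The corresponding full support product preserves weak compactness and measurability. We prove that, after adding $\kappa^+$ Cohen subsets of $\kappa$, the two products can be made to yield exactly the same subsets of $\kappa$ (Proposition \ref{same}).

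\section{Failures of Choice in $\kapman$}

We identify sets of ordinals with their characteristic functions. We use the following standard facts.

\begin{fact}\label{standard}
\leavevmode
\begin{enumerate}
\item (See \cite{hamkins,fhr}.) Let $\delta$ be regular uncountable and $W$ a $\delta$-ground. Every set of ordinals of size ${<}\delta$ is contained in such a set in $W$ (\emph{$\delta$-cover}). If $A$ is a set of ordinals and $A\cap a\in W$ for all $a\in W$ of size ${<}\delta$, then $A\in W$ (\emph{$\delta$-approximation}).
\item (See \cite[Chapter 15]{jech}.) If $G$ is generic over $W$ for a complete Boolean algebra $\BB$, then every $\ZFC$-model between $W$ and $W[G]$ has the form $W[G\cap\BB_0]$ for a complete subalgebra $\BB_0\in W$.
\item (See \cite[Section 14]{cummings}.) If $\kappa$ is inaccessible, then every separative atomless ${<}\kappa$-closed forcing of size $\kappa$ is equivalent to $\Add(\kappa,1)$.
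\end{enumerate}
\end{fact}

\begin{rem}\label{garem}
If $V$ satisfies the Ground Axiom, then $V$ is contained in every ground $W$ of every generic extension $V[G]$. Indeed, Fact \ref{ddg} gives a ground of $V[G]$ below $V$ and $W$. This is a ground of $V$, so it equals $V$.
\end{rem}

\begin{rem}\label{worem}
Let $\mathcal W$ be a nonempty family of $\kappa$-grounds. Suppose that $\bigcap\mathcal W$ contains a sequence of nonempty subsets of $\Pow(\kappa)\cap\kapman$, but no choice function for it. Then $\kapman$ contains no wellorder of $\Pow(\kappa)\cap\kapman$, since otherwise every $W\in\mathcal W$ would contain the function choosing least elements.
\end{rem}

\subsection{A long fuzzy sequence}\label{fuzzysection}

Let $\mu$ be an infinite regular cardinal and let $\langle\theta_\alpha\mid\alpha<\mu\rangle$ be a sequence of infinite regular cardinals with $\alpha<\theta_\alpha$. Order ${}^{<\theta_\alpha}2$ by end-extension. For $\gamma\le\mu$ let
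$$\FF_\gamma=\prod_{\alpha<\gamma}^{\text{full support}}{}^{<\theta_\alpha}2,\qquad \FF=\FF_\mu,\qquad \PP=\prod_{\alpha<\mu}^{\text{bounded support}}{}^{<\theta_\alpha}2.$$
For $\gamma<\mu$ we factor $\FF=\FF_\gamma\times\FF_{\ge\gamma}$ and $\PP=\FF_\gamma\times\PP_{\ge\gamma}$. Conditions in a factor are regarded as conditions in the product by padding with empty sequences. We identify a generic filter with the sequence $g=\langle g_\alpha\mid\alpha<\mu\rangle$ of functions $g_\alpha\colon\theta_\alpha\to2$ which it adds, and write $g_{\ge\gamma}$ for $g\res[\gamma,\mu)$.

Assume $|\PP|=\mu$ and let $g$ be $\PP$-generic over $V$. For $f\in I=(\prod_{\alpha<\mu}\theta_\alpha)^V$ define $x_f\colon\mu\to2$ by $x_f(\alpha)=g_\alpha(f(\alpha))$, and put
$$X_f=\{s\cup x_f\res[\gamma,\mu)\mid\gamma<\mu,\ s\in({}^\gamma2)^V\}.$$
We call $\langle X_f\mid f\in I\rangle$ the \emph{fuzzy sequence}. Densely many conditions decide $x_f\res\gamma$, so all proper initial segments of $x_f$ are in $V$. Thus $X_f$ does not change if we only allow $\gamma\ge\beta$ in its definition. It follows that the fuzzy sequence belongs to $V[g_{\ge\beta}]$ for every $\beta<\mu$.

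For $\mu=\omega$, the next lemma is essentially due to Shani \cite{shani}, and we adapt his argument.

\begin{lemm}\label{nochoice}
The fuzzy sequence has no choice function in $\bigcap_{\beta<\mu}V[g_{\ge\beta}]$.
\end{lemm}

\begin{proof}
Let $y\in V[g]$ be a choice function with name $\dot y$. In $V$, enumerate $\PP\times\mu$ as $\langle(p_\xi,\gamma_\xi)\mid\xi<\mu\rangle$ and set
$$I_\xi=\{f\in I\mid p_\xi\Vdash\dot y(f)\res[\gamma_\xi,\mu)=\dot x_f\res[\gamma_\xi,\mu)\},\qquad B_{\xi,\beta}=\{f(\beta)\mid f\in I_\xi\}.$$
As $\theta_\beta>\beta$ is regular, there is $f^*\in I$ with $f^*(\beta)>\sup B_{\xi,\beta}$ whenever $\xi<\beta$ and $B_{\xi,\beta}$ is bounded in $\theta_\beta$. Find $\xi$ such that $p_\xi$ is in the generic filter and $f^*\in I_\xi$. Let $\beta>\xi,\gamma_\xi$. Then $B=B_{\xi,\beta}$ contains $f^*(\beta)$, so it is unbounded in $\theta_\beta$.

For all $f\in I_\xi$ we have $g_\beta(f(\beta))=y(f)(\beta)$. Hence $g_\beta\res B$ can be computed from $y$ and $I_\xi\in V$. But $g_\beta$ is generic over $V[g_{\ge\beta+1}]$ and $B\in V$ is unbounded, so $g_\beta\res B\notin V[g_{\ge\beta+1}]$. Therefore $y\notin V[g_{\ge\beta+1}]$.
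\end{proof}

\subsection{The case ``$\kappa$ is inaccessible''}\label{inaccsection}

In this section and the next, $\mu=\kappa$ is inaccessible and the sequence $\langle\theta_\alpha\mid\alpha<\kappa\rangle$ is \emph{sparse}, meaning that
$$(|\FF_\alpha|+\omega)^+<\theta_\alpha<\kappa\quad\text{for all }\alpha<\kappa.$$
Such sequences are easily built by recursion. We have $|\PP|=\kappa$. The tails $\PP_{\ge\alpha}$ and $\FF_{\ge\alpha}$ are ${<}\theta_\alpha$-closed and $\FF_\alpha$ is small, so both $\PP$ and $\FF$ preserve the inaccessibility of $\kappa$.

\begin{lemm}\label{mantlelemm}
Let $g$ be $\PP$-generic over $V$, and suppose that every $\kappa$-ground of $V[g]$ contains all bounded subsets of $\kappa$ from $V$. Then
$$\kapman^{V[g]}=\bigcap_{\alpha<\kappa}V[g_{\ge\alpha}].$$
This model has no wellorder of its $\Pow(\kappa)$. If $2^\kappa=\kappa^+$ in $V$, then $(\kappa^+,H_{\kappa^+})$-choice fails in it.
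\end{lemm}

\begin{proof}
Each $V[g_{\ge\alpha}]$ is a $\kappa$-ground. Conversely, let $W$ be a $\kappa$-ground, say via a forcing of size at most $|\FF_\alpha|$, where $\alpha>0$. We show that $W'=V[g_{\ge\alpha}]$ is contained in $W$, following the proof of the definability of grounds \cite{laver}. Let $\delta=|\FF_\alpha|^+$. Both $\delta$ and $\theta_\alpha$ remain regular in $V[g]$, and $W,W'$ are $\delta$-grounds.

Let $A\in W'$ and $a\in W$ be sets of ordinals with $|a|<\delta$. By $\delta$-cover there is an increasing $\delta$-chain of sets of ordinals of size ${<}\delta$ which starts with $a$ and has cofinally many terms in each of $W$ and $W'$. By $\delta$-approximation its union $b$ lies in $W\cap W'$. Let $\pi$ be the transitive collapse of $b$. Then $\pi[A\cap b]$ is a bounded subset of $\theta_\alpha$ in $W'$. It is in $V$ by closure, and so in $W$ by assumption. Thus $A\cap b$ and $A\cap a$ are in $W$. By $\delta$-approximation, $A\in W$. As $W'\models\ZFC$, this gives $W'\subseteq W$.

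So the $\kappa$-mantle includes $V$ and contains the fuzzy sequence, but by Lemma \ref{nochoice} no choice function for it. Each $X_f$ is a subset of ${}^\kappa2$ of size $\kappa$ there, and $|I|=2^\kappa$ in $V$. The remaining assertions follow.
\end{proof}

Next we need a fusion argument. It resembles those used for nonstationary supports, as in \cite{fm}.

\begin{lemm}\label{reading}
Let $\nu\le\kappa$, $p\in\FF_\nu$ and let $\dot f$ be an $\FF_\nu$-name for a function $\nu\to\Ord$. Then there are $q\le p$ and $\FF_\alpha$-names $\tau_\alpha$ for ordinals such that $q\Vdash\dot f(\alpha)=\tau_\alpha$ for all $\alpha<\nu$.
\end{lemm}

\begin{proof}
We strengthen $p$ in $\nu$ stages, taking coordinatewise unions at limits. At stage $\alpha$ we go through all $r\in\FF_\alpha$. For each of them we strengthen the current condition $u$ on $[\alpha,\nu)$ only, so that $r'\cup u\res[\alpha,\nu)$ decides $\dot f(\alpha)$ for some $r'\le r$. This is possible as $|\FF_\alpha|<\theta_\alpha$. Coordinate $\beta$ changes only in the stages $\alpha\le\beta$, and $\beta<\theta_\beta$. So all unions are conditions, including the final one $q$. For each $\alpha$, there are densely many $r\in\FF_\alpha$ such that $r\cup q\res[\alpha,\nu)$ decides $\dot f(\alpha)$. A maximal antichain of these gives $\tau_\alpha$.
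\end{proof}

\begin{proof}[Proof of Theorem \ref{allthm} for inaccessible $\kappa$]
By Remark \ref{garem} and Lemma \ref{mantlelemm}, we only have to see that $\PP$ preserves cofinalities. It suffices that for regular $\nu$, the range of each new function $\nu\to\Ord$ is covered by a set of size $\nu$ in $V$. This is clear for $\nu\ge\kappa$. Otherwise let $\alpha$ be least with $\theta_\alpha>\nu$. Then $\PP_{\ge\alpha}$ adds no $\nu$-sequences, and it remains to consider $\FF_\alpha$ over $V[g_{\ge\alpha}]$. By $\GCH$, either $|\FF_\alpha|\le\nu$, and we are done, or $\nu=\sup_{\beta<\alpha}\theta_\beta=\alpha$. In the latter case apply Lemma \ref{reading} to $\FF_\nu$ in $V[g_{\ge\nu}]$, and note that each $\tau_\beta$ has fewer than $\nu$ possible values.
\end{proof}

\subsection{The case ``$\kappa$ is weakly compact'' and beyond}\label{wcsection}

We begin with the full support product.

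\begin{lemm}\label{fullpres}
If $\kappa$ is measurable, or weakly compact, then it remains so after forcing with $\FF$.
\end{lemm}

\begin{proof}
Let $U$ be a normal measure on $\kappa$ with ultrapower map $j$, and suppose $p\Vdash\dot f\colon\kappa\to\eta$, where $\eta<\kappa$. By Lemma \ref{reading} we may assume that $p\Vdash\dot f(\alpha)=\tau_\alpha$ for $\FF_\alpha$-names $\tau_\alpha$. Pick $r_\alpha\le p\res\alpha$ in $\FF_\alpha$ deciding $\tau_\alpha$, and let $q=[\alpha\mapsto r_\alpha]_U$. Then $q\in\FF$ and $q\le p$. As $j(q)\res\kappa=q$, we have $q\res\alpha=r_\alpha$ for $U$-almost all $\alpha$. By $\kappa$-completeness, $q$ forces $\dot f$ to be constant on a set in $U$. Hence $U$ generates a $\kappa$-complete ultrafilter in the extension.

Now let $\kappa$ be weakly compact. Suppose $p$ forces that $\dot T$ is a $\kappa$-tree whose $\beta$-th level is $\{\beta\}\times\dot\rho_\beta$ for an ordinal $\dot\rho_\beta<\kappa$. By Lemma \ref{reading} we may assume that there are ordinals $\rho_\beta<\kappa$ and $\gamma(x,y)<\kappa$, for $x,y\in\kappa\times\kappa$, such that $p\Vdash\dot\rho_\beta\le\rho_\beta$ and such that, below $p$, the truth value of $x<_{\dot T}y$ is given by an $\FF_{\gamma(x,y)}$-name.

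For each $\alpha<\kappa$, the same lemma gives $q_\alpha\le p$ and $\FF_\beta$-names $\tau^\alpha_\beta$ for $\beta<\alpha$, such that $q_\alpha$ forces $(\beta,\tau^\alpha_\beta)<_{\dot T}(\alpha,0)$. We take $\tau^\alpha_\beta$ to be a nice name for an ordinal below $\rho_\beta$. For fixed $\beta$ there are then fewer than $\kappa$ possible pairs $(q_\alpha(\beta),\tau^\alpha_\beta)$. By the tree property in $V$ there are $q\in\FF$ and $\langle\tau_\beta\mid\beta<\kappa\rangle$ such that for every $\gamma<\kappa$ some $\alpha\ge\gamma$ satisfies
$$q\res\gamma=q_\alpha\res\gamma\quad\text{and}\quad\tau_\beta=\tau^\alpha_\beta\text{ for all }\beta<\gamma.$$
In particular $q\le p$. Let $\beta<\beta'<\kappa$. Below $p$, the statement
$$(\beta,\tau_\beta)<_{\dot T}(\beta',\tau_{\beta'})$$
depends only on $g\res\gamma$ for some $\gamma\in(\beta',\kappa)$. For $\alpha$ as above it is forced by $q_\alpha$, and hence by $q$. So $q$ forces that $\dot T$ has a cofinal branch.
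\end{proof}

We now compare $\FF$ with $\PP$. Write $q\cat r$ for coordinatewise concatenation, that is $(q\cat r)(\alpha)=q(\alpha)\cat r(\alpha)$. We use this also when $r$ is a generic sequence. Consider the trees
$$\CC={}^{<\kappa}\kappa\qquad\text{and}\qquad\EE=\bigcup_{\gamma<\kappa}\FF_\gamma,$$
both ordered by end-extension of sequences. An extension in $\EE$ thus adds new coordinates and leaves the old ones unchanged, and an $\EE$-generic $h$ is an element of $\FF^{V[h]}$. Both forcings are equivalent to $\Add(\kappa,1)$. Note that ${<}\kappa$-closed forcing does not change $\PP$, $\CC$ or $\EE$, though it may enlarge $\FF$. The symbols $\PP,\CC,\EE$ will always denote the forcings of $V$.

The following absorption lemma is the key step.

\begin{lemm}\label{absorb}
Let $(h,c,g)$ be $\EE\times\CC\times\PP$-generic over $V$, and let $q\in\FF^{V[h][c]}$ with $q\le h$. Then there is $d$ such that $(d,q\cat g)$ is $\CC\times\PP$-generic over $V$ and
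$$V[h][c][g]=V[q\cat g][d].$$
\end{lemm}

\begin{proof}
Work in $V$ and fix a name $\dot q$ for $q$ which every condition forces to be an element of $\dot\FF$ below $\dot h$. Let $T$ be the set of all $s=(e_s,b_s)\in\EE\times\CC$ such that $e_s$ and $b_s$ have the same length $|s|$ and $s$ decides $\dot q\res|s|$. Let $q_s\in\FF_{|s|}$ be the decided value, so $q_s\le e_s$ in $\FF_{|s|}$. Then $T$ is a tree under extension, its root is the trivial condition, and it is closed under unions of chains of length ${<}\kappa$. Closing off in $\omega$ steps shows that $T$ is dense in $\EE\times\CC$. If $t$ extends $s$, write $q^s_t=q_t\res[|s|,|t|)\in\PP_{\ge|s|}$.

\begin{claim}
For every $s\in T$ there is a maximal antichain $A_s$ among the proper extensions of $s$ in $T$, and a partition $\langle A_{s,\xi}\mid\xi<\kappa\rangle$ of $A_s$, such that $t\mapsto q^s_t$ maps each $A_{s,\xi}$ injectively onto a maximal antichain of $\PP_{\ge|s|}$.
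\end{claim}

\begin{proof}
For any $r\in\PP_{\ge|s|}$ and $\eta<\kappa$, there is a proper extension $t\in T$ of $s$ with
\begin{equation}\label{rich}
q^s_t\le r\quad\text{and}\quad b_t(|s|)=\eta.
\end{equation}
To find it, copy $r$ onto the end of $e_s$, append $\eta$ to $b_s$, and extend into $T$.

We carry out the following $\kappa$ many tasks in a recursion of length $\kappa$, choosing at most one node at each step.
\begin{enumerate}
\item Given $\xi<\kappa$ and $r\in\PP_{\ge|s|}$: if $r$ is incompatible with $q^s_u$ for all $u$ put into $A_{s,\xi}$ so far, add to $A_{s,\xi}$ some $t$ as in \eqref{rich}, where $\eta$ differs from $b_u(|s|)$ for all nodes $u$ chosen so far for any of the pieces.
\item Given a proper extension $u\in T$ of $s$: if $u$ is incomparable with all nodes chosen so far, put it into a piece $A_{s,\xi}$ which is still empty.
\end{enumerate}
Both are possible since fewer than $\kappa$ nodes have been chosen at any step. Each step preserves the required incompatibilities, and the tasks ensure both kinds of maximality.
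\end{proof}

Define a tree $T^*\subseteq T$ of height $\kappa$ as follows. It has the same root as $T$, the immediate successors of $s$ are the elements of $A_s$, and a limit level consists of the unions of all branches through the earlier levels. A node $t$ on level $\nu$ has $|t|\ge\nu$. We give it the label $d(t)\in{}^\nu\kappa$ which records, for each step on the way to $t$, the index $\xi$ of the piece $A_{s,\xi}$ that was used.

The tree $T^*$ is dense in $T$. Indeed, given $u\in T$, we move up through $T^*$ choosing successors comparable with $u$, as long as the current node is a proper initial segment of $u$. The lengths increase, so we reach a node which extends $u$.

Moreover, for every $d\in\CC$,
\begin{equation}\label{anti}
t\mapsto q_t\text{ maps }\{t\in T^*\mid d(t)=d\}\text{ injectively onto a maximal antichain of }\PP.
\end{equation}
For two distinct nodes with label $d$ split inside a single piece $A_{s,\xi}$, so their images are incompatible. And given $r\in\PP$, we can follow the label $d$ through $T^*$ while keeping $q_s$ compatible with $r$. The claim handles successor steps. Limit steps are automatic, as compatibility in $\PP$ is checked coordinatewise.

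The set $D=\{(t,r)\mid t\in T^*,\ r\in\FF_{|t|}\}$ is dense in $(\EE\times\CC)\times\PP$. We show that
$$\pi\colon D\to\CC\times\PP,\qquad\pi(t,r)=(d(t),q_t\cat r)$$
is a dense embedding. It clearly preserves the order. Suppose $\pi(t,r)$ and $\pi(t',r')$ are compatible, say $d(t)\subseteq d(t')$. Let $t''$ be the node on the branch to $t'$ with label $d(t)$. Then $q_{t''}$ is compatible with $q_t$, so $t''=t$ by \eqref{anti}. Hence $t'$ extends $t$ and $q_{t'}\res|t|=q_t$. It follows that $r$ and $r'$ are compatible, and so are $(t,r)$ and $(t',r')$. Finally, let $(d,u)\in\CC\times\PP$. We may assume that the length of $d$ bounds the support of $u$. By \eqref{anti} there is $t$ with label $d$ such that $q_t$ and $u$ are compatible. Their coordinatewise union has the form $q_t\cat r$ with $r\in\FF_{|t|}$, and $\pi(t,r)\le(d,u)$.

Thus $\pi$ turns $(h,c,g)$ into a $\CC\times\PP$-generic which gives the same extension. Its second component is $q\cat g$.
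\end{proof}

\begin{prop}\label{same}
Let $H$ be $\Add(\kappa,\kappa^+)$-generic over $V$ and let $g$ be $\FF^{V[H]}$-generic over $V[H]$. Then in a further generic extension there is an $\Add(\kappa,\kappa^+)\times\PP$-generic $(H^*,g^*)$ over $V$ with
$$V_{\kappa+1}^{V[H^*][g^*]}=V_{\kappa+1}^{V[H][g]}.$$
\end{prop}

\begin{proof}
Let $G$ be the filter given by $g$. Using a fixed equivalence of $\Add(\kappa,1)$ with $\EE$, we view the $\delta$-th coordinate of $H$ as an $\EE$-generic $h_\delta$ over $V[H\res\delta]$. Call $(\delta,q)$ \emph{good} if
$$0<\delta<\kappa^+,\qquad q\in\FF^{V[H\res\delta]}\qquad\text{and}\qquad q\cat h_\delta\in G.$$
In this case let $g^q$ be the sequence with $g=q\cat g^q$. So $h_\delta(\beta)\subseteq g^q_\beta$ for all $\beta<\kappa$.

\begin{claim}\label{goodgeneric}
If $(\delta,q)$ is good, then $g^q$ is $\PP$-generic over $V[H\res\delta]$.
\end{claim}

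\begin{proof}
Let $D\in V[H\res\delta]$ be dense open in $\PP$ and let $e\in\EE$ have length $\alpha$. As $\PP_{\ge\alpha}$ is ${\le}|\FF_\alpha|$-closed, there is $u\in\PP_{\ge\alpha}$ such that $\{r\in\FF_\alpha\mid r\cup u\in D\}$ is dense in $\FF_\alpha$. We can extend $e$ by copying $u$. So by genericity of $h_\delta$ there are $\alpha<\gamma<\kappa$ such that
$$\{r\in\FF_\alpha\mid r\cup h_\delta\res[\alpha,\gamma)\in D\}$$
is dense in $\FF_\alpha$. Since $r\mapsto(q\res\alpha)\cat r$ is an isomorphism of $\FF_\alpha$ with the cone below $q\res\alpha$, the sequence $g^q\res\alpha$ is $\FF_\alpha$-generic over $V[H]$. It thus meets this dense set, and so $g^q$ meets $D$.
\end{proof}

\begin{claim}\label{goodcofinal}
For all $p\in G$, $\varepsilon<\kappa^+$ and $A\in\Pow(\kappa)^{V[H][g]}$ there is a good pair $(\delta,q)$ with $\delta>\varepsilon$, $q\le p$ and $A\in V[H\res\delta][g^q]$.
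\end{claim}

\begin{proof}
Work in $V[H]$ and fix a name $\dot A$. Given $p'\le p$, Lemma \ref{reading} yields $q\le p'$ and nice $\FF_\alpha$-names $\tau_\alpha$ for the bits of $\dot A$. Both $q$ and $\langle\tau_\alpha\mid\alpha<\kappa\rangle$ are subsets of $V_\kappa$, so by the $\kappa^+$-c.c.\ they lie in $V[H\res\delta]$ for some $\delta>\varepsilon$. Now $q\cat h_\delta\le p'$ forces that $(\delta,q)$ is as required.
\end{proof}

We finish as in the usual construction of a symmetric collapse with prescribed reals. Pass to an extension in which $\Pow(\kappa)^{V[H][g]}$ is countable; $\kappa^+$ still denotes $(\kappa^+)^V$. By Claim \ref{goodcofinal}, there are good pairs $(\delta_n,q_n)$ for $n<\omega$ with
$$\delta_{n+1}>\delta_n+1\qquad\text{and}\qquad q_{n+1}\le q_n\cat h_{\delta_n},$$
such that each subset of $\kappa$ in $V[H][g]$ lies in one of the models
$$M_n=V[H\res\delta_n][g^{q_n}]\subseteq V[H][g].$$
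Write $q_{n+1}=q_n\cat u_n$. Then $u_n\in V[H\res\delta_{n+1}]$, $u_n\le h_{\delta_n}$ and $g^{q_n}=u_n\cat g^{q_{n+1}}$. The part of $H$ strictly between $\delta_n$ and $\delta_{n+1}$ amounts to a single $\CC$-generic. So by Claim \ref{goodgeneric}, we can apply Lemma \ref{absorb} over $V[H\res\delta_n]$. It gives $M_{n+1}=M_n[d_{n+1}]$ for some $d_{n+1}$ which is $\CC$-generic over $M_n$. Also, $g^*=g^{q_0}$ is $\PP$-generic over $V$, and $M_0=V[g^*][d_0]$ for a $\CC$-generic $d_0$ over $V[g^*]$.

Choose $0=\varepsilon_0<\varepsilon_1<\cdots$ cofinal in $\kappa^+$. By an equivalence from $V$, turn $d_n$ into a generic for $\Add(\kappa,[\varepsilon_n,\varepsilon_{n+1}))^V$. Let $H^*$ be the filter generated by all of these. Then $(H^*\res\varepsilon_{n+1},g^*)$ is generic over $V$ and generates $M_n$. In $V$, the forcing $\Add(\kappa,\kappa^+)\times\PP$ is $\kappa^+$-c.c. So each of its maximal antichains, and each nice name for a subset of $\kappa$, uses only coordinates below some $\varepsilon_n$. Hence $(H^*,g^*)$ is generic over $V$ and
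$$\Pow(\kappa)^{V[H^*][g^*]}=\bigcup_{n<\omega}\Pow(\kappa)^{M_n}=\Pow(\kappa)^{V[H][g]}.$$
As $\kappa$ is inaccessible in both models, they have the same $V_{\kappa+1}$.
\end{proof}

It remains to prepare the ground model. We combine the usual preparation for adding Cohen subsets of $\kappa$, see \cite{cummings}, with coding into the continuum function as in \cite{reitz}.

\begin{lemm}\label{prep}
Assume $\GCH$ and let $\kappa$ be weakly compact (measurable). There are a generic extension $V'$ with $2^\kappa=\kappa^+$ and a sparse sequence in $V'$ such that for all $\Add(\kappa,\kappa^+)$-generic $H$ over $V'$:
\begin{enumerate}
\item $\kappa$ is weakly compact (measurable) in $V'[H]$, and
\item if $g$ is $\PP$-generic over $V'[H]$, then every $\kappa$-ground of $V'[H][g]$ contains all bounded subsets of $\kappa$ from $V'[H]$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\KK$ be the Easton support iteration of length $\kappa$ which acts as follows at inaccessible stages $\lambda$. First force with $\Add(\lambda,\lambda^+)$. Then pick $A_\lambda\subseteq\lambda^+$ coding $\Pow(\lambda)$ and force with the Easton product of $\Add(\lambda_\xi,\lambda_\xi^{++})$ for $\xi\in A_\lambda$, where $\lambda_\xi=\lambda^{+(\omega\cdot\xi+1)}$. Let $K$ be $\KK$-generic and $V'=V[K]$. The second step of stage $\lambda$ is ${\le}\lambda$-closed, and later stages add no bounded subsets of the next inaccessible. So by Easton's theorem, in $V'$ the set
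$$A_\lambda=\{\xi<\lambda^+\mid2^{\lambda_\xi}>\lambda_\xi^+\}$$
codes $\Pow(\lambda)$.

In $V'$, recursively let $\eta_\alpha<\theta_\alpha$ be the first two inaccessibles of $V$ above $|\FF_\alpha|$. Since $|\FF_\alpha|<\eta_\alpha$ and $\PP_{\ge\alpha}$ is ${<}\theta_\alpha$-closed, the cardinals and the continuum function on $[\eta_\alpha,\theta_\alpha)$ are the same in $V'$, in $V'[H][g]$ and in all $\eta_\alpha$-grounds of $V'[H][g]$. Thus any $\kappa$-ground contains $A_{\eta_\alpha}$ for all large $\alpha$. This proves $(ii)$.

For $(i)$, let $\kappa$ first be weakly compact. A tree on $\kappa$ in $V'[H]$ lies in an intermediate extension $V'[c]$ by $\Add(\kappa,1)$. Take an elementary $j\colon N\to N'$ with critical point $\kappa$ between transitive $\ZFC^-$-models of size $\kappa$ closed under ${<}\kappa$-sequences, where $N$ contains $V_\kappa$, $\KK$ and a name for a given $\kappa$-tree. Use $c$ as the first Cohen set at stage $\kappa$ of $j(\KK)$. In $V'[c]$, the model $N'[K][c]$ has size $\kappa$ and is closed under ${<}\kappa$-sequences, and the rest of $j(\KK)$ is ${<}\kappa$-closed. So we can build a generic for it, and then one for $\Add(j(\kappa),1)$ below the master condition $c$. Thus $j$ lifts to $N[K][c]$, and the tree has a cofinal branch.

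Now let $j\colon V\to M$ be the ultrapower by a normal measure on $\kappa$, and work in $V'[H]$. The model $M[K][H]$ is closed under $\kappa$-sequences. The rest of $j(\KK)$ is ${\le}\kappa$-closed and has $|j(\kappa^+)|=\kappa^+$ many dense sets in this model. So $j$ lifts to $j\colon V'\to M'$, with $M'$ closed under $\kappa$-sequences. We finish with an argument due to Magidor. For $\delta<\kappa^+$, $m_\delta=\bigcup j[H\res\delta]$ is a condition in $\Add(j(\kappa),j(\delta))^{M'}$. The forcing $\Add(j(\kappa),j(\kappa^+))^{M'}$ has $\kappa^+$ many maximal antichains in $M'$. We meet them by a descending $\kappa^+$-sequence of conditions compatible with all $m_\delta$. Given the current condition $p$ and an antichain, both lie in $\Add(j(\kappa),j(\delta))^{M'}$ for some $\delta$, since $j[\kappa^+]$ is cofinal in $j(\kappa^+)$. We extend $p\cup m_\delta$ inside this forcing to meet the antichain. The resulting generic includes $j[H]$, so $j$ lifts to $V'[H]$.
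\end{proof}

\begin{proof}[Proof of Theorems \ref{wcthm} and \ref{measthm}]
Take $V'$ and the sparse sequence from Lemma \ref{prep}, and apply Proposition \ref{same} over $V'$. The models
$$N_0=V'[H^*][g^*]\qquad\text{and}\qquad N_1=V'[H][g]$$
have the same $V_{\kappa+1}$. By Lemmas \ref{prep}$(i)$ and \ref{fullpres}, $\kappa$ is weakly compact, respectively measurable, in $N_1$. In particular it is weakly compact in $N_0$. By Lemma \ref{prep}$(ii)$ and Lemma \ref{mantlelemm}, applied over $V'[H^*]$, $(\kappa^+,H_{\kappa^+})$-choice fails in $\kapman^{N_0}$.
\end{proof}

\subsection{The case ``$\kappa$ is singular''}\label{singsection}

Assume $\GCH$ and the Ground Axiom, and let $\mu=\cof(\kappa)<\kappa$. We add a fuzzy sequence at $\mu$ and code the rows of the generic cofinally in $\kappa$, so that every $\kappa$-ground contains a tail of them.

Let $\PP$ be as in Section \ref{fuzzysection} with $\theta_\alpha=\mu$ for all $\alpha$. It is ${<}\mu$-closed and has size $\mu$. Choose regular cardinals $\langle\nu_\alpha\mid\alpha<\mu\rangle$ cofinal in $\kappa$ with $\nu_0>\mu$ and $\nu_\alpha>(\sup_{\beta<\alpha}\nu_\beta)^{++}$. For each $\alpha$, fix disjoint stationary sets $S_{\alpha,\xi}\subseteq\nu_\alpha^+$, $\xi\le\mu$, consisting of ordinals of cofinality $\nu_\alpha$. Let $\RR_{\alpha,\xi}$ consist of the closed bounded subsets of $\nu_\alpha^+$ disjoint from $S_{\alpha,\xi}$, ordered by end-extension. With full supports, put
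$$\RR_\alpha=\prod_{\xi<\mu}\RR_{\alpha,\xi}\qquad\text{and}\qquad\RR=\prod_{\alpha<\mu}\RR_\alpha.$$

The forcing $\RR_\alpha$ is ${<}\nu_\alpha$-closed and has size $\nu_\alpha^+$. For $\zeta\le\mu$, the product of its factors with $\xi\ne\zeta$ adds no $\nu_\alpha$-sequences and keeps $S_{\alpha,\zeta}$ stationary. This is the usual argument: take an elementary submodel $N$ of size $\nu_\alpha$, closed under shorter sequences, with $\delta=N\cap\nu_\alpha^+\in S_{\alpha,\zeta}$, build an $N$-generic descending $\nu_\alpha$-sequence, and put $\delta$ on top of each coordinate of its union. The same holds after forcing with $\RR_{>\alpha}$, which adds no $\nu_\alpha^+$-sequences.

If $\nu<\kappa$ is regular and $\alpha$ is least with $\nu\le\nu_\alpha$, then $\RR_{\ge\alpha}$ adds no $\nu$-sequences and $|\RR_{<\alpha}|\le\nu$. Also $|\RR|=\kappa^+$. So $\RR$ preserves cofinalities, keeps $\kappa$ a strong limit and adds no $\mu$-sequences. Hence $\RR\times\PP$ also preserves cofinalities and keeps $\kappa$ a strong limit.

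\begin{proof}[Proof of Theorem \ref{allthm} for singular $\kappa$]
Let $(C,g)$ be $\RR\times\PP$-generic, where $C$ consists of the clubs $C_{\alpha,\xi}$. Put
$$e_\alpha=(g_\alpha,\langle C_{\alpha,\xi}\mid g_\alpha(\xi)=1\rangle)\qquad\text{and}\qquad e=\langle e_\alpha\mid\alpha<\mu\rangle.$$
Our model is $V[e]$. By Fact \ref{standard}$(ii)$, it is a cofinality preserving generic extension of $V$. In $V[e]$,
$$g_\alpha(\xi)=1\iff S_{\alpha,\xi}\text{ is nonstationary}.$$
Indeed, if $g_\alpha(\xi)=0$ then $V[e]$ is contained in the extension by $\RR\times\PP$ with the factor $\RR_{\alpha,\xi}$ omitted. There $S_{\alpha,\xi}$ is stationary, by the above and since $|\RR_{<\alpha}\times\PP|<\nu_\alpha$.

Any $\kappa$-ground $W$ of $V[e]$ is a $\nu_\beta$-ground for some $\beta$, and $V\subseteq W$ by Remark \ref{garem}. For $\alpha\ge\beta$, $W$ agrees with $V[e]$ about the stationarity of $S_{\alpha,\xi}$. So $g_{\ge\beta}\in W$. This shows that the fuzzy sequence is in $\kapman^{V[e]}$.

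On the other hand, $V[e]$ lies between $V[e_{\ge\beta}]$ and a generic extension of that model by $\RR_{<\beta}\times\FF_\beta$. As $\kappa$ is a strong limit, Fact \ref{standard}$(ii)$ shows that $V[e_{\ge\beta}]$ is a $\kappa$-ground of $V[e]$. Hence
$$\kapman^{V[e]}\subseteq\bigcap_{\beta<\mu}V[C][g_{\ge\beta}].$$
Both $\PP$ and $I$ are the same in $V$ and $V[C]$. By Lemma \ref{nochoice} over $V[C]$, the right hand side contains no choice function for the fuzzy sequence. Now apply Remark \ref{worem}.
\end{proof}

\subsection{The successor case}\label{succsection}

For successors of singular cardinals, the model of Section \ref{singsection} already works. To see this we use disjoint refinements.

\begin{fact}[Balcar--Vojt\'a\v s, \cite{bv}]\label{bvfact}
Let $\nu$ be an infinite cardinal and $\QQ$ a forcing with an antichain of size $\nu^+$ below every condition. Then for any conditions $\langle r_i\mid i<\nu\rangle$ there are pairwise incompatible $a_i\le r_i$.
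\end{fact}

\begin{lemm}\label{singsucc}
Suppose that in $W$, $\lambda$ is a singular cardinal and $\QQ$ is a forcing of size ${\le}\lambda$. If $G$ is $\QQ$-generic over $W$ and $\lambda$ is a strong limit cardinal in $W[G]$, then $W$ is a $\lambda$-ground of $W[G]$.
\end{lemm}

\begin{proof}
We first show that below some condition in $G$, $\QQ$ is $\nu$-c.c.\ in $W$ for some $\nu<\lambda$. Otherwise there is $r_0\in G$ such that every $r\le r_0$ has antichains of all sizes ${<}\lambda$ below it. In $W$, split $\{(r,\xi)\mid r\le r_0,\ \xi<\lambda\}$ into sets $Y_i$ of size ${<}\lambda$ for $i<\cof(\lambda)$. For each $i$, Fact \ref{bvfact} gives pairwise incompatible $a_{r,\xi}\le r$ for $(r,\xi)\in Y_i$. Then $G$ contains at most one of these for each $i$, and by density at least one for each $\xi<\lambda$. So $\lambda$ is collapsed, a contradiction.

We may thus assume that the completion $\BB$ of $\QQ$ is $\nu$-c.c., where $\nu<\lambda$ is regular uncountable in $W[G]$. Let $A\subseteq\eta<\lambda$ code $\Pow(\nu)^{W[G]}$. The Boolean values of the statements $\xi\in\dot A$ generate a complete subalgebra $\BB_0$ of size at most $\eta^{<\nu}<\lambda$. Now $W[G]$ is a $\nu$-c.c.\ extension of $W[G\cap\BB_0]$ with no new subsets of $\nu$. Such an extension is trivial. Indeed, a $\nu$-c.c.\ complete algebra which adds no subsets of $\nu$ adds no $\nu$-sequences of ordinals. If it were not atomic, repeated splitting of maximal antichains would yield a strictly descending $\nu$-sequence, contradicting the chain condition. So $W[G]=W[G\cap\BB_0]$.
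\end{proof}

\begin{proof}[Proof of Theorem \ref{allthm} for $\kappa=\lambda^+$ with $\lambda$ singular]
Let $V[e]$ be the model of Section \ref{singsection} for $\lambda$. All its grounds include $V$, so they have the same cardinals and cofinalities as $V$. By Lemma \ref{singsucc}, $\mantle_{\lambda^+}=\mantle_\lambda$ in $V[e]$. This model has no wellorder even of its $\Pow(\lambda)$.
\end{proof}

Finally, let $\kappa=\lambda^+$ with $\lambda$ regular, and keep assuming $\GCH$ and the Ground Axiom. The new case is $\lambda=\omega$, where the product used in \cite{lietz} for uncountable $\lambda$ would collapse $\omega_1$. Our forcing works for all regular $\lambda$. Call a set \emph{small} if it has size ${<}\lambda$.

\begin{defn}
A condition in $\QQ$ consists of a height $\hgt(p)<\kappa$ and a partial function $p$ from $\hgt(p)\times\lambda$ to $2$. The points of $\hgt(p)\times\lambda$ outside its domain are its \emph{holes}. We require that
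\begin{enumerate}
\item in each row $\{\beta\}\times\lambda$, the domain of $p$ is small, and
\item in each column $\hgt(p)\times\{n\}$, the set of holes is small.
\end{enumerate}
We let $q\le p$ if $\hgt(q)\ge\hgt(p)$, $q\supseteq p$ and $q$ fills only a small set of holes of $p$.
\end{defn}

A condition $p$ extends to any larger height $\alpha<\kappa$: take an injection $k\colon[\hgt(p),\alpha)\to\lambda$ and put $0$ at $(\beta,n)$ for $n<k(\beta)$. We can also fill all holes in a given column. So $\QQ$ adds a total function $x\colon\kappa\times\lambda\to2$, and all proper initial segments of the columns $x_n=x(\cdot,n)$ are in $V$.

\begin{lemm}
$\QQ$ preserves cofinalities.
\end{lemm}

\begin{proof}
The union of a descending sequence of length ${<}\lambda$ is a lower bound, and $|\QQ|=\kappa$. So we only have to preserve the regularity of $\kappa$. Given $p$ and dense sets $D_\xi$, $\xi<\lambda$, it suffices to find $q\le p$ such that each $D_\xi$ has a subset of size ${\le}\lambda$ which is predense below $q$.

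We build conditions $\langle p_i\mid i<\lambda\rangle$ with $p_0=p$, taking unions at limits, such that later ones fill no holes of earlier ones. At step $i$ we handle a pair $(s,\xi)$, where $\xi<\lambda$ and $s$ is a function from a small set of holes of $p_i$ to $2$. As $\lambda^{<\lambda}=\lambda$, we can arrange that every pair which ever appears is eventually handled. Choose $r_i\le p_i\cup s$ in $D_\xi$. Obtain $p_{i+1}$ by adding to $p_i$ the rows of $r_i$ from $\hgt(p_i)$ on, and filling those holes of the new rows which lie in columns $n\le i$. This fills a small set of holes of $r_i$.

Let $q=\bigcup_{i<\lambda}p_i$. Its holes in column $n$ are those of $p_n$, so $q$ is a condition, and $q\le p$. Let $q'\le q$ and $\xi<\lambda$. The restriction $s$ of $q'$ to the holes of $q$ is small. As $\lambda$ is regular, $(s,\xi)$ was handled at some step $i$. Below row $\hgt(p_i)$, $q'$ equals $p_i\cup s$, which $r_i$ extends by a small set. On the remaining rows of $r_i$, $q'$ extends $r_i$ by a small set. So $q'\cup r_i$ is a common extension of $q'$ and $r_i$. Hence $D_\xi\cap\{r_i\mid i<\lambda\}$ is predense below $q$.
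\end{proof}

\begin{proof}[Proof of Theorem \ref{allthm} for $\kappa=\lambda^+$ with $\lambda$ regular]
Let $G$ be $\QQ$-generic. For $n<\lambda$ put
$$X_n=\{s\cup x_n\res[\gamma,\kappa)\mid\gamma<\kappa,\ s\in({}^\gamma2)^V\}.$$
By Remark \ref{garem} and $\kappa$-approximation, $X_n\subseteq\kapman^{V[G]}$.

Let $p\in G$ have height $\alpha>0$. Below $p$, the forcing $\QQ$ is a product of two factors. The first consists of the small partial functions from the holes of $p$ to $2$, and has size $\lambda$. The second is defined like $\QQ$ on the rows from $\alpha$ on. Let $W_p$ be the extension of $V$ by the second factor. It is a $\kappa$-ground of $V[G]$ which contains $x\res([\alpha,\kappa)\times\lambda)$, and hence $\langle X_n\mid n<\lambda\rangle$. For $\beta<\alpha$, the $\beta$-th row of $x$ is not in $W_p$, since $p$ has $\lambda$ many holes in this row.

Suppose that a choice sequence $\langle y_n\mid n<\lambda\rangle$ belongs to all $W_p$. As $\kappa$ remains regular, there is $\beta<\kappa$ with $y_n(\beta)=x(\beta,n)$ for all $n<\lambda$. Then the $\beta$-th row of $x$ is in $W_p$ even for $\hgt(p)>\beta$, a contradiction. Remark \ref{worem} completes the proof.
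\end{proof}

\section{Conclusion}

The table compares the positive results from the introduction with the known counterexamples.

\begin{center}
\begin{tabular}{l|l|l}
Property of $\kappa$ & Holds in $\kapman$ & Can fail in $\kapman$\\
\hline
measurable & $\ZFC$ & \\
Ramsey, completely ineffable & $\ZF+\kappa\text{-}\mathrm{DC}$ & $(\kappa^+,H_{\kappa^+})$-choice\\
weakly compact & $\ZF+\kappa\text{-}\mathrm{DC}$ & $(\kappa^+,H_{\kappa^+})$-choice\\
Mahlo & $\ZF$ & $(\kappa,H_{\kappa^+})$-choice \cite{lietz}\\
singular strong limit & $\ZF$ & $\mathrm{AC}$
\end{tabular}
\end{center}

Theorem \ref{measthm} settles the problem for those consequences of measurability which depend only on $V_{\kappa+1}$. It does not address large cardinal notions which are weak in consistency strength but refer to higher ranks.

\begin{que}
Can choice fail in $\kapman$ if $\kappa$ is $\Pi^2_1$-indescribable, or even totally indescribable?
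\end{que}

We also leave open the following problem from \cite{lietz}.

\begin{que}
If $\kappa$ is the successor of a regular uncountable cardinal, must $\kapman$ satisfy $\ZF$?
\end{que}

\end{document}
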